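\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Dx}{\Delta_x}
\newcommand{\Nx}{\nabla_x}
\newcommand{\Dt}{\partial_t}
\newcommand{\eb}{\varepsilon}
\newcommand{\hull}{\mathcal H(\gamma)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Wave equation with sign changing damping]{A short proof of dissipativity for a wave equation with sign changing damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Li, Sun and Zelik proved that a superlinear wave equation in a bounded 3D domain is dissipative if a weighted mean of its time-dependent, sign changing damping coefficient is positive. We give a shorter proof under the same assumptions, with no smoothing of the coefficient and no modified energy. As the energy tends to infinity, two linear relations confine every weak limit of the ratio of kinetic to total energy to an explicit interval. The endpoints of this interval give the weights in the mean. The same argument yields the uniform and the random attractor.
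\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Our subject is the long-time behaviour of the semilinear wave equation
\begin{equation}\label{0.wave}
\Dt^2u+\gamma(t)\Dt u-\Dx u+f(u)=g,\qquad u\big|_{\partial\Omega}=0,
\end{equation}
in a smooth bounded domain $\Omega\subset\R^3$. The damping coefficient $\gamma$ may take both signs, $g\in L^2(\Omega)$, and $f\in C^1(\R)$ is superlinear:
\begin{equation}\label{0.f}
f(u)=u|u|^p+f_0(u),\quad f_0(0)=0,\quad \lim_{|u|\to\infty}\frac{f_0'(u)}{|u|^p}=0,\quad 0<p\le4.
\end{equation}
We write $\xi_u:=\{u,\Dt u\}$ and use the phase space $E:=H^1_0(\Omega)\times L^2(\Omega)$.

On finite time intervals the theory is governed by $p$. For $p\le2$, energy estimates give well-posedness \cite{BV,CV}. For $2<p\le4$ one works with Shatah--Struwe (SS) solutions, which belong also to $L^4_{loc}(L^{12}(\Omega))$; see \cite{SS} for the whole space and \cite{BLP,BSS} for bounded domains.

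For large times the sign of $\gamma$ matters. If $\gamma$ is a positive constant, the energy is a Lyapunov function, and smooth attractors are known up to $p=4$ \cite{KSZ}. Damping that vanishes in part of space or time is studied in \cite{BLR,HMV,Zua}, and damping with a small negative part in \cite{FM,FZ}. A large negative part can make the linear equation unstable through parametric resonance.

Chang, Li, Sun and Zelik \cite{CLSZ} discovered that the superlinear equation is nevertheless dissipative under two assumptions. The first is translation compactness:
\begin{equation}\label{0.trc}
\gamma\in L^1_{tr\text{-}c}(\R),
\end{equation}
which means that $\gamma$ is a limit of functions from $C_b^\infty(\R)$ in the norm $\|\gamma\|_{L^1_b}:=\sup_t\|\gamma\|_{L^1(t,t+1)}$. To state the second, put $z_\pm:=\max\{\pm z,0\}$ and
$$
\kappa:=\frac{2(p+2)}{p+4},\qquad \beta(z):=z_+-\kappa z_-=\min_{1\le k\le\kappa}kz.
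$$
The assumption is that
\begin{equation}\label{0.mean}
\liminf_{T\to\infty}\ \inf_{s\in\R}\ \frac1T\int_s^{s+T}\beta(\gamma(t))\,dt>0.
\end{equation}
Their key result is the following; see \cite[Theorems 1.2 and 3.6]{CLSZ}. We use the numbering of the arXiv version throughout.

\begin{theorem}\label{Th.dis}
Let \eqref{0.f}, \eqref{0.trc} and \eqref{0.mean} hold and let $g\in L^2(\Omega)$. For all $\tau\in\R$ and $\xi_\tau\in E$, equation \eqref{0.wave} has a unique SS solution $u(t)$, $t\ge\tau$, with $\xi_u(\tau)=\xi_\tau$. The quantity $\mathcal E_u:=\|\Dt u\|^2_{L^2}+\|\Nx u\|^2_{L^2}+\|u\|^{p+2}_{L^{p+2}}$ satisfies
\begin{equation}\label{0.dis}
\mathcal E_u(t)\le C\mathcal E_u(\tau)e^{-\alpha(t-\tau)}+C(1+\|g\|^2_{L^2}),\qquad t\ge\tau,
\end{equation}
where $C,\alpha>0$ depend only on $\Omega$, $f$ and $\gamma$.
\end{theorem}

Since $H^1_0\subset L^{p+2}$, this includes the estimate
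$$
\|\xi_u(t)\|_E^2\le Q(\|\xi_\tau\|_E^2)e^{-\alpha(t-\tau)}+Q(\|g\|_{L^2}),\qquad Q(z)=C(1+z)^3.
$$

The proof in \cite{CLSZ} replaces $\gamma$ by a mollification $\bar\gamma$ and uses the multiplier $\Dt u+(\frac12\bar\gamma_+-\frac2{p+4}\bar\gamma_-)u$. It then compares the resulting modified energy with the true one. The terms containing $\bar\gamma_\pm'$ and $\gamma-\bar\gamma$ are absorbed by means of two small parameters, and the perturbed rate in Gronwall's inequality is checked to have positive mean. The survey \cite{Z} returns to this equation and refers to \cite{CLSZ} for the details. We know of no other proof.

We need none of these constructions. If $H$ is the energy, then $(\ln H)'=-\gamma k$, where $k=\|\Dt u\|^2_{L^2}/H$ lies in $[0,2]$. We show that every weak limit of $k$ as $H\to\infty$ lies in $[1,\kappa]$. In the limit $\gamma k\ge\beta(\gamma)$, and \eqref{0.dis} follows by summing a geometric series.

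The bounds $1$ and $\kappa$ for the averaged ratio are a form of the classical virial theorem. They appear in \cite[Section 2.3]{CLSZ} as a heuristic motivation for \eqref{0.mean}. Arguing by contradiction with normalized solutions is also a familiar device in stabilization theory \cite{BLR,Zua}. Our contribution is to divide by the \emph{instantaneous} energy and take weak limits of the resulting scalar functions. This makes the heuristic exact, and no limit of the solutions themselves is needed.

The method also gives the uniform and random attractors of \cite[Theorems 1.3 and 1.5]{CLSZ}. Let $\hull$ be the closure in $L^1_{loc}(\R)$ of the shifts $T_h\gamma:=\gamma(\cdot+h)$. Let $U_\eta(t,\tau)$ be the solution operator of \eqref{0.wave} with $\gamma$ replaced by $\eta\in\hull$, and let $E^1:=(H^2\cap H^1_0)\times H^1_0$. The definitions of the attractors are recalled in Section \ref{s.att}.

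\begin{theorem}\label{Th.att}
Let \eqref{0.f} and \eqref{0.trc} hold, $p<4$ and $g\in L^2(\Omega)$.

{\rm 1)} Under assumption \eqref{0.mean}, the process $U_\gamma$ has a uniform attractor, which is bounded in $E^1$.

{\rm 2)} Let $\mu$ be a shift-invariant ergodic Borel probability measure on $\hull$ such that
$$
\bar\beta:=\int_{\hull}\int_0^1\beta(\eta(t))\,dt\,\mu(d\eta)>0.
$$
Then the family $U_\eta$ has a tempered random attractor. It is tempered in $E^1$, and it attracts tempered random sets forward in time in measure.
\end{theorem}

We do not revisit the exponential attractors or the infinite-dimensional model of \cite{CLSZ}.

Section \ref{s.pre} records two standard identities, and Section \ref{s.dis} contains the whole proof of \eqref{0.dis}. Theorem \ref{Th.att} is deduced in Section \ref{s.att}. Section \ref{s.gwp} proves existence and uniqueness, which \cite{CLSZ} quotes as known. The argument there is standard. We include it because \cite{BLP,KSZ} treat only zero or constant damping.

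\section{Preliminaries: the energy and virial identities}\label{s.pre}
By \eqref{0.trc} and the Arzel\`a--Ascoli theorem, $\hull$ is compact in $L^1_{loc}(\R)$. It is shift-invariant, and $\|\eta\|_{L^1_b}\le\|\gamma\|_{L^1_b}$ for all $\eta\in\hull$. We consider all the equations
\begin{equation}\label{1.wave}
\Dt^2u+\eta(t)\Dt u-\Dx u+f(u)=g,\qquad u\big|_{\partial\Omega}=0,\qquad\eta\in\hull.
\end{equation}
The norm and inner product of $L^2(\Omega)$ are denoted by $\|\cdot\|$ and $(\cdot,\cdot)$.

\begin{Def}
An SS solution on a compact interval $I$ is a distributional solution of \eqref{1.wave} with $\xi_u\in L^\infty(I;E)$ and $u\in L^4(I;L^{12}(\Omega))$. On other intervals this is required locally.
\end{Def}

Let $F(u):=\int_0^uf(v)\,dv$, and define the energy
$$
H:=\tfrac12\|\Dt u\|^2+\tfrac12\|\Nx u\|^2+(F(u),1)-(g,u)+M,\qquad M:=\|g\|^2+C_0.
$$
By \eqref{0.f} and Young's inequality, we can fix $C_0\ge1$, independent of $g$, so that
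\begin{equation}\label{1.H}
\tfrac12\|\Dt u\|^2+\tfrac12\|\Nx u\|^2+\tfrac1{2(p+2)}\|u\|^{p+2}_{L^{p+2}}+\tfrac12\|g\|^2+1\le H\le C(\mathcal E_u+M).
\end{equation}

H\"older's inequality gives
\begin{equation}\label{1.f}
\|f(u)-f(v)\|\le C(1+\|u\|_{L^{12}}^p+\|v\|_{L^{12}}^p)\|u-v\|_{L^6}.
\end{equation}
An SS solution therefore solves the linear wave equation with right-hand side in $L^1(I;L^2)$. Hence $\xi_u\in C(I;E)$, and \eqref{1.wave} may be multiplied by $\Dt u$ and by $u$. This gives the following identities between absolutely continuous functions:
\begin{gather}
H'=-\eta\|\Dt u\|^2,\label{1.en}\\
(u,\Dt u)'+\eta\,(u,\Dt u)=\|\Dt u\|^2-\|\Nx u\|^2-(f(u),u)+(g,u).\label{1.vir}
\end{gather}
In particular $|(\ln H)'|\le2|\eta|$, so that
\begin{equation}\label{1.rough}
H(t)\le e^{2\|\gamma\|_{L^1_b}}H(s)\qquad\text{for }|t-s|\le1.
\end{equation}

\section{Dissipativity}\label{s.dis}
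The following lemma does not use \eqref{0.mean}.

\begin{lemma}\label{Lem.key}
For every $\eb>0$ there is $R$, independent of $\eta\in\hull$, $g$ and $s$, such that every SS solution of \eqref{1.wave} on $[s,s+1]$ satisfies
\begin{equation}\label{2.step}
H(s+1)\le \exp\Big(\eb-\int_s^{s+1}\beta(\eta)\,dt\Big)H(s)+RM.
\end{equation}
\end{lemma}

\begin{proof}
By shift invariance we may take $s=0$. Suppose that \eqref{2.step} with $R=n$ fails for some $\eta_n,g_n,u_n$, for every $n$. Then $H_n(1)>nM_n$, so by \eqref{1.rough} we have $H_n/M_n\to\infty$ uniformly on $[0,1]$. The non-negative functions
$$
k_n:=\frac{\|\Dt u_n\|^2}{H_n},\qquad a_n:=\frac{\|\Nx u_n\|^2}{H_n},\qquad b_n:=\frac{\|u_n\|^{p+2}_{L^{p+2}}}{H_n}
$$
are uniformly bounded. Along a subsequence they converge weakly-star in $L^\infty(0,1)$ to some $k,a,b\ge0$, and $\eta_n\to\eta$ in $L^1(0,1)$.

All other terms are uniformly $o(H_n)$. Indeed, by \eqref{1.H}, both $(u_n,\Dt u_n)$ and $(g_n,u_n)$ are $O(H_n^{1/2+1/(p+2)})$, and $p>0$. The contributions of $f_0$ to $F(u)$ and $f(u)u$ are $o(|u|^{p+2})$ as $|u|\to\infty$. In particular, $w_n:=(u_n,\Dt u_n)/H_n\to0$ uniformly. Dividing \eqref{1.vir} by $H_n$ and using \eqref{1.en}, we get
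$$
k_n-a_n-b_n=w_n'+\eta_n(1-k_n)w_n+o(1),
$$
and the right-hand side tends to zero in the sense of distributions. Together with the definition of $H_n$, this gives, almost everywhere,
\begin{equation}\label{2.lin}
k=a+b,\qquad \frac k2+\frac a2+\frac b{p+2}=1.
\end{equation}
Hence $\frac k2+\frac k{p+2}\le1\le\frac k2+\frac k2$, that is, $1\le k\le\kappa$. It follows that $\eta k\ge\beta(\eta)$.

On the other hand, \eqref{1.en} and the failure of \eqref{2.step} give
$$
-\int_0^1\eta_nk_n\,dt=\ln\frac{H_n(1)}{H_n(0)}>\eb-\int_0^1\beta(\eta_n)\,dt.
$$
Letting $n\to\infty$, we obtain $\int_0^1\eta k\,dt\le\int_0^1\beta(\eta)\,dt-\eb$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.dis}]
For existence and uniqueness see Proposition \ref{Prop.gwp}. Put
$$
\rho_\eta(t,s):=\exp\int_s^t\big(\eb-\beta(\eta(l))\big)\,dl.
$$
Apply \eqref{2.step} on $[t-1,t]$, $[t-2,t-1]$, and so on, and apply \eqref{1.rough} on the remaining part of $[\tau,t]$. This gives
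\begin{equation}\label{2.iter}
H(t)\le C\rho_\eta(t,\tau)H(\tau)+RM\sum_{j\ge0}\rho_\eta(t,t-j).
\end{equation}
By \eqref{0.mean} and $\gamma\in L^1_b$, there is $\alpha>0$ with $\int_s^t\beta(\gamma)\,dl\ge2\alpha(t-s)-C$ for all $t\ge s$. Take $\eb=\alpha$. Then
\begin{equation}\label{2.rho}
\rho_\gamma(t,s)\le Ce^{-\alpha(t-s)},\qquad t\ge s,
\end{equation}
so $H(t)\le Ce^{-\alpha(t-\tau)}H(\tau)+CM$. By \eqref{1.H}, this implies \eqref{0.dis}.
\end{proof}

\begin{rem}
Superlinearity makes $(u,\Dt u)$ negligible in comparison with $H$. Translation compactness allows the passage to the limit in $\eta_nk_n$. The price of the compactness argument is that $R$ is not explicit, whereas the constants in \cite{CLSZ} can in principle be traced. The rate $\alpha$ is explicit: any number below half the limit in \eqref{0.mean} works above.
\end{rem}

\section{Asymptotic regularity and attractors}\label{s.att}
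In this section $p<4$ and $g$ is fixed.

The \emph{uniform attractor} of $U_\gamma$ is the smallest compact set that attracts $U_\gamma(\tau+t,\tau)B$ as $t\to\infty$, uniformly in $\tau$, for every bounded $B\subset E$. A function $r$ is \emph{tempered} if $e^{\nu t}r(t)\to0$ as $t\to-\infty$ for every $\nu>0$. A random set $B(\eta)$ is tempered if $t\mapsto\|B(T_t\eta)\|_E$ is tempered almost surely. A \emph{tempered random attractor} is a compact tempered random set $\mathcal A(\eta)$ such that, almost surely, $U_\eta(t,0)\mathcal A(\eta)=\mathcal A(T_t\eta)$ and
\begin{equation}\label{3.pull}
\lim_{t\to\infty}\dist_E\big(U_\eta(0,-t)B(T_{-t}\eta),\mathcal A(\eta)\big)=0
\end{equation}
for each tempered random set $B$. Measurability refers to the completion of $\mu$.

We use two abstract existence theorems. Both require $U_\eta(t,\tau)\xi$ to be continuous in $(t,\eta,\xi)$, which holds by Proposition \ref{Prop.gwp}.

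\smallskip
(a) Suppose that a compact set attracts all bounded sets uniformly in $\tau\in\R$ and $\eta\in\hull$. Then $U_\gamma$ has a uniform attractor. It consists of the values at $t=0$ of the bounded complete trajectories of the processes $U_\eta$, $\eta\in\hull$ \cite[Chapter IV]{CV}.

(b) Suppose that a compact tempered random set attracts all tempered families in the sense of \eqref{3.pull}, for all $\eta$ in a shift-invariant set of full measure. Then a tempered random attractor exists. It consists of the values at $t=0$ of the tempered complete trajectories of $U_\eta$; see \cite{CF,W}.
\smallskip

Let $A:=-\Dx$ with Dirichlet conditions, $X^\sigma:=D(A^{\sigma/2})$ and $E^\sigma:=X^{1+\sigma}\times X^\sigma$. As in \cite[Section 4]{CLSZ}, we stabilize the linear part by adding a large multiple of the identity.

\begin{lemma}\label{Lem.lin}
For every $\eb>0$ there is $L>0$ such that the solution operator $S_\eta(t,s)$ of $\Dt^2v+\eta\Dt v+Av+Lv=0$ satisfies
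$$
\|S_\eta(t,s)\|_{E^\sigma\to E^\sigma}\le C\rho_\eta(t,s)^{1/2},\qquad t\ge s,\quad\sigma\in[0,1],\quad\eta\in\hull.
$$
\end{lemma}

\begin{proof}
Each Fourier coefficient of $v$ solves $y''+\eta y'+\omega^2y=0$ with $\omega^2\ge L$. Its energy $H=\frac12(y'^2+\omega^2y^2)$ satisfies $|yy'|\le H/\omega$. We claim that \eqref{2.step} holds with $R=0$ for all sufficiently large $\omega$. Otherwise take counterexamples with $\omega_n\to\infty$, and put $k_n=y_n'^2/H_n$, $a_n=\omega_n^2y_n^2/H_n$, $b_n=0$ and $w_n=y_ny_n'/H_n$. Since $w_n\to0$ uniformly, we obtain \eqref{2.lin} and the same contradiction as before. It remains to iterate the claim and sum over the Fourier modes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.att}]
We treat both cases together. There are $\eb,\alpha>0$ such that
\begin{equation}\label{3.rho}
\rho_\eta(t,s)\le C_\nu e^{-\alpha(t-s)+\nu|s|},\qquad s\le t\le0.
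\end{equation}
In case 1) this holds with $\nu=0$, uniformly in $\eta$, because \eqref{2.rho} passes to shifts and their limits. In case 2), Birkhoff's theorem gives $\int_s^0\beta(\eta)\,dl=\bar\beta|s|+o(|s|)$ on a shift-invariant set of full measure. For $\eta$ in this set, \eqref{3.rho} holds for every $\nu>0$, with $\eb=\alpha=\bar\beta/2$ and $C_\nu$ depending on $\eta$.

Call a locally bounded function $r\ge0$ on $(-\infty,0]$ \emph{admissible} if it is bounded independently of $\eta$ and $u$ in case 1), and if it is tempered in case 2). By \eqref{3.rho}, the function $r_\eta(t):=1+RM\sum_{j\ge0}\rho_\eta(t,t-j)$ is admissible. For each fixed $N$, the operator
$$
(\mathcal Tr)(t):=\sum_{j\ge0}\rho_\eta(t,t-j)^{1/2}\Big(1+\sup_{[t-j-1,\,t-j]}r\Big)^N
$$
preserves admissibility.

\emph{Smoothing.} Let $G:=A^{-1}g$ and $\zeta:=\{G,0\}\in E^1$. Duhamel's formula reads
\begin{equation}\label{3.duh}
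\xi_u(t)=S_\eta(t,s)(\xi_u(s)-\zeta)+J(t,s),
\end{equation}
where
$$
J(t,s):=\zeta+\int_s^tS_\eta(t,l)\{0,L(u(l)-G)-f(u(l))\}\,dl.
$$
For $0\le\sigma\le p/4$ put $\sigma':=\sigma+1-\frac p4$ and $\frac1m:=\frac12-\frac\sigma3+\frac p{12}$. The embedding $W^{1,m}_0\subset X^{\sigma'}$ and H\"older's inequality give
$$
\|f(u)\|_{X^{\sigma'}}\le C\|f'(u)\Nx u\|_{L^m}\le C(1+\|u\|_{L^{12}}^4)\|u\|_{X^{1+\sigma}}.
$$
By Lemma \ref{Lem.lin} and \eqref{4.poly}, we can therefore fix $N$ so that
\begin{equation}\label{3.J}
\|\xi_u\|_{E^\sigma}\le r\ \text{ on }[s,t]\quad\Longrightarrow\quad\|J(t,s)\|_{E^{\sigma'}}\le C(\mathcal Tr)(t).
\end{equation}

\emph{Existence.} Let $\xi_u(\tau)$ range over a bounded set in case 1), or over a tempered family in case 2). By \eqref{2.iter} and \eqref{3.rho}, $H\le r_\eta$ on $[\tau/2,0]$ once $-\tau$ is large. Use \eqref{3.duh} with $t=0$ and $s=\tau/2$. Its first term tends to zero in $E$ as $\tau\to-\infty$. By \eqref{3.J} with $\sigma=0$, its second term lies in the closed ball of $E^{1-p/4}$ of radius $C(\mathcal Tr_\eta)(0)$. This ball is compact in $E$. Its radius is bounded in case 1), and is measurable and tempered in case 2). So (a) and (b) give the attractors.

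\emph{Regularity.} Let $u$ be a bounded, respectively tempered, complete trajectory. Letting $\tau\to-\infty$ in \eqref{2.iter} gives $H\le r_\eta$, so $\|\xi_u\|_E$ has an admissible bound. Now let $s\to-\infty$ in \eqref{3.duh}. By \eqref{3.J}, an admissible bound in $E^\sigma$ gives one in $E^{\sigma'}$. Finitely many such steps reach $E^1$.

Finally, $\mu$ is invariant, so $\dist_E(U_\eta(t,0)B(\eta),\mathcal A(T_t\eta))$ has the same distribution as the distance in \eqref{3.pull}. It therefore tends to zero in measure.
\end{proof}

\section{Global solvability}\label{s.gwp}
This section uses only Section \ref{s.pre} and the Strichartz estimate of Blair, Smith and Sogge \cite[Theorem 1.1]{BSS}, combined with Duhamel's formula. If $\Dt^2z-\Dx z=h$ with Dirichlet conditions on $I=[s,t]$, $|I|\le1$, then
\begin{equation}\label{4.str}
\|\xi_z\|_{C(I;E)}+\|z\|_{L^4(I;L^{12})}\le C\big(\|\xi_z(s)\|_E+\|h\|_{L^1(I;L^2)}\big).
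\end{equation}
For $p=4$ we follow the non-concentration argument of \cite{SS,BLP}, keeping track of a forcing term.

\begin{prop}\label{Prop.gwp}
Let \eqref{0.f} hold. For every $\xi_\tau\in E$, equation \eqref{1.wave} has a unique SS solution on $[\tau,\infty)$ with $\xi_u(\tau)=\xi_\tau$. If $p<4$, then $\xi_u(t)$ is continuous in $(t,\eta,\xi_\tau)$, and
\begin{equation}\label{4.poly}
\|u\|_{L^4(I;L^{12})}\le C\big(1+\sup_I\|\xi_u\|_E\big)^{N_0},\qquad|I|\le1,
\end{equation}
with $C$ and $N_0$ independent of $u$, $I$ and $\eta$.
\end{prop}

\begin{proof}
\emph{Step 1. Local theory.} By \eqref{1.f} and \eqref{4.str}, the Duhamel map is a contraction on the set
$$
\|\xi_u\|_{C(I;E)}\le 2C(1+\|\xi_\tau\|_E),\qquad\|u\|_{L^4(I;L^{12})}\le\delta,
$$
if first $\delta$ and then the length of $I=[\tau,\tau+T]$ are taken small. For two solutions with coefficients $\eta_1,\eta_2$, the function $d:=\|\xi_{u_1}-\xi_{u_2}\|_E$ satisfies
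$$
d(t)\le d(\tau)+C\int_\tau^t\Big[\big(1+|\eta_1|+\|u_1\|^4_{L^{12}}+\|u_2\|^4_{L^{12}}\big)d+|\eta_1-\eta_2|\,\|\Dt u_2\|\Big]dl.
$$
Gronwall's inequality gives uniqueness. It also gives the asserted continuity once \eqref{4.poly} is proved.

Suppose that the maximal solution ends at a finite time, which we take to be $0$. We may assume $\tau\ge-1$. By \eqref{1.rough} the energy is bounded, so $h:=g-\eta\Dt u\in L^1(\tau,0;L^2)$. It suffices to prove that $u\in L^4(\tau,0;L^{12})$. Then $f(u)\in L^1(\tau,0;L^2)$, so $\xi_u$ has a limit in $E$ at $t=0$ and the solution continues.

\emph{Step 2. The case $p<4$.} On an interval of length at most one, let $b:=1+\sup\|\xi_u\|_E$ and $Y(t):=\|u\|_{L^4(s,t;L^{12})}$. By \eqref{1.f} and \eqref{4.str},
$$
Y(t)\le Cb\big(1+(t-s)^{1-p/4}Y(t)^p\big).
$$
By continuity, $Y(t)\le2Cb$ as long as $(t-s)^{1-p/4}(2Cb)^p<1$. Subdividing the interval gives global existence and \eqref{4.poly}.

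\emph{Step 3. Traces for $p=4$.} We have $\Dt^2u-\Dx u+f(u)=h$. Adding a large multiple of $u$ to both $f(u)$ and $h$, we may assume that
$$
F(u)\ge u^6/12,\qquad uf(u)-4F(u)\ge-C.
$$
Place the origin at an arbitrary point of $\overline\Omega$ and extend $u$ by zero outside $\Omega$. Let $B_r$ be the ball of radius $r$ about the origin, and put
$$
D_t:=\Omega\cap B_{|t|},\quad e:=\tfrac12|\Dt u|^2+\tfrac12|\Nx u|^2+F(u),\quad v(y):=u(-|y|,y).
$$

The identities below are first derived for the projections of $u$ onto finitely many eigenfunctions of the Laplacian. By \eqref{4.str} and \eqref{1.f}, these converge to $u$ in the norms of \eqref{4.str} on each $[\tau,t]$, $t<0$. They solve the same equation with right-hand sides converging to $h$ in $L^1(\tau,t;L^2)$. Their traces converge as well, by the two estimates of this step applied with $f=0$ to differences of projections.

Multiplying the equation by $\Dt u$, we get, for $s<t<0$,
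\begin{equation}\label{4.flux}
\int_{D_t}e\,dx+\int_{|t|<|y|<|s|}\Big(\tfrac12|\nabla v|^2+F(v)\Big)dy=\int_{D_s}e\,dx+\int_s^t\!\!\int_{D_l}h\Dt u\,dx\,dl.
\end{equation}
The right-hand side is bounded. Hence $v\in H^1(B_{|\tau|})$, and
$$
\theta(s):=\|\nabla v\|^2_{L^2(B_{|s|})}+\|v\|^2_{L^6(B_{|s|})}\to0\qquad\text{as }s\to0.
$$
Next multiply by $Z\cdot\Nx u$, where $Z$ is a smooth vector field equal to the outer normal $n$ on $\partial\Omega$. After integration by parts, the lateral boundary term is $-\frac12\iint|\partial_nu|^2$. All other terms are bounded in terms of the energy and $\|h\|_{L^1(L^2)}$. Hence $\partial_nu\in L^2((\tau,0)\times\partial\Omega)$.

\emph{Step 4. Non-concentration.} Put $\Lambda u:=t\Dt u+x\cdot\Nx u+u$. The Morawetz identity is
$$
h\Lambda u=\Dt\Phi-\Div\Psi+uf(u)-4F(u),
$$
where
$$
\Phi:=te+\Dt u\,(x\cdot\Nx u+u),\qquad
\Psi:=\Lambda u\,\Nx u+x\big(\tfrac12|\Dt u|^2-\tfrac12|\Nx u|^2-F(u)\big).
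$$
On $|x|=-t$ we have $\Psi\cdot x/|x|-\Phi=|x|v_r^2+vv_r$, where $v_r$ is the radial derivative. On $\partial\Omega$ we have $\Psi\cdot n=\frac12(x\cdot n)|\partial_nu|^2$. Here $x\cdot n=O(|x|^2)$ if the origin lies on $\partial\Omega$; otherwise $B_{|t|}$ misses $\partial\Omega$ for small $|t|$. H\"older's inequality shows that $\|\Lambda u\|_{L^2(D_t)}$ and $\|\Phi\|_{L^1(D_t)}$ are $O(|t|)$. Integrating over $\{s<t<0,\ x\in D_t\}$, we therefore obtain
$$
-\int_{D_s}\Phi\,dx\le C|s|\theta(s)+Cs^2+C|s|\,\|h\|_{L^1(s,0;L^2)}=o(|s|).
$$
For a lower bound, write $x\cdot\Nx u+u=x\cdot(\Nx u+xu/|x|^2)$. On $D_s$ this gives
$$
-\Phi\ge|s|\Big(F(u)+\tfrac12|\Nx u|^2-\tfrac12\Big|\Nx u+\frac{xu}{|x|^2}\Big|^2\Big)=|s|\Big(F(u)-\tfrac12\Div\frac{xu^2}{|x|^2}\Big).
$$
Hence $|s|\int_{D_s}F(u)\,dx\le\frac12\int_{|y|=|s|}v^2\,dS+o(|s|)$. Moreover,
$$
\int_{|y|=|s|}v^2\,dS=\frac1{|s|}\int_{B_{|s|}}\Div(yv^2)\,dy\le C|s|\theta(s).
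$$
We conclude that $\|u(s)\|_{L^6(D_s)}\to0$ as $s\to0$.

\emph{Step 5. Conclusion.} For $\delta\ge0$, let $\chi$ be the indicator of the cone
$$
K:=\{(t,x):\ s\le t<0,\ x\in\Omega,\ |x|<\delta-t\}.
$$
Let $z$ solve the linear Dirichlet problem with data $\xi_u(s)$ and right-hand side $\chi(h-f(u))$. By finite speed of propagation, $z=u$ in $K$. If
\begin{equation}\label{4.small}
\sup_{s\le t<0}\|\chi u(t)\|_{L^6}\le\eb_0,
\end{equation}
then \eqref{4.str} and \eqref{1.f} show that $Y(t):=\|\chi u\|_{L^4(s,t;L^{12})}$ satisfies $Y\le C+C\eb_0Y^4$. Here $C$ is independent of $s$ and $\delta$. For a fixed small $\eb_0$, continuity of $Y$ then gives $\chi u\in L^4(s,0;L^{12})$.

By Step 4, \eqref{4.small} holds for $\delta=0$ and $s$ close to $0$. The right-hand side of the equation for $z$ is then in $L^1(s,0;L^2)$. So $\xi_z$ is continuous in $E$ up to $t=0$, and $\int_{D_t}e\,dx\to0$ as $t\to0$. We can therefore choose $s$ closer to $0$, and then $\delta>0$, so that
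$$
\int_{\Omega\cap B_{\delta-s}}e(s)\,dx+\int_s^0\|h\|\,\|\Dt u\|\,dt<\eb_0^6/12.
$$
Identity \eqref{4.flux}, written for this larger cone, implies \eqref{4.small}. Thus $u\in L^4(s,0;L^{12}(\Omega\cap B_\delta))$. Finitely many such balls cover $\overline\Omega$, so $u\in L^4(\tau,0;L^{12}(\Omega))$, as required in Step 1.
\end{proof}

\end{document}
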